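\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{{\rm i}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bg}{{\bf g}}
\newcommand{\ba}{{\bf a}}
\newcommand{\be}{{\bf e}}
\newcommand{\kh}{\hat{\bf k}}

\begin{document}
\begin{frontmatter}

\title{Exact bounds for the small Lyapunov exponents and the mode speed of
hard-ball fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of hard disks indicate that the Lyapunov spectrum has no gap in
the thermodynamic limit, and that its small exponents belong to wave-like
modes. We derive bounds for these exponents from the deterministic dynamics,
in any dimension $d\ge2$ and at any activity, without a kinetic approximation.
The $j$-th smallest expansion rate on the unstable subspace of $N$ balls is at
most of order $(j/N)^{1/d}$, for times up to the inverse of this rate. Up to a
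logarithm, the bound also holds for infinite time if each step of the tangent
dynamics carries a small random error. The gap closes even for errors
$e^{-o(L)}$ in a box of side $L$. We further show that the phase velocity of a
Lyapunov mode is fixed exactly by its polarization and the pressure. For disks
at density $0.7$, the published growth rate confines the longitudinal velocity
to between $0.51$ and $0.55$ of the sound speed. The transverse dispersion
relation has a slope of at least $(P/2\rho)^{1/2}$.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{Sec1}

A fluid of $N$ hard balls in $d$ dimensions has $2dN$ Lyapunov exponents,
$\lambda_1\ge\dots\ge\lambda_{2dN}$. They occur in pairs of opposite sign,
and $2d+2$ of them vanish by symmetry. The perturbations belonging to the
neighboring exponents are waves which extend over the whole box, the Lyapunov
modes \cite{PH00}. Forster, Hirschl, Posch and Hoover \cite{FHPH} studied them
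for up to 1024 disks. They found a transverse branch, $\lambda\simeq c_Tk$, and
a propagating longitudinal branch, $\lambda\simeq c_Lk$, where $k$ is the wave
number. By extrapolation they concluded that the limiting spectrum has no gap
and behaves like $(1-l/2N)^{0.52}$ near the abscissa. For the longitudinal
phase velocity they quote roughly a third of the sound speed.

Later simulations have confirmed the classification of the modes
\cite{EFPZ,TM05,BP10,BP14}. The theories proposed for them rely on random
matrices, on molecular chaos, or on other approximations. We know of no proof
that the true tangent dynamics has expansion rates of order $1/L$ in a box of
side $L$, and of no exact expression for the speed of the modes.

Three results are established below.\\
1) In Section \ref{Sec41} we prove that the $j$-th smallest expansion rate on
the unstable subspace is at most of the order of the $j$-th wave number of the
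box. For a square box this is $(j/N)^{1/2}$. The bound holds for the local
rates, and for finite-time exponents over times of the order of the
wavelength.\\
2) In Section \ref{Sec42} we pass to infinite time. The phase-space trajectory
remains exact, but each step of the tangent dynamics is given a random error of
size $\varepsilon$. The bound survives up to a logarithm. In particular, the
gap closes even if $\varepsilon$ decreases almost exponentially with $L$.\\
3) In Section \ref{Sec5} we take the observed form of the modes as a
definition and derive its consequences. With the compressibility factor
$Z=P/\rho k_BT$, and in units of the thermal velocity, the longitudinal phase
velocity $w$ and the two slopes satisfy
\begin{equation}
\alpha^2-\Bigl(\sqrt{c_L^2+\alpha^2}-\alpha\Bigr)^2\le w^2\le\alpha^2 ,
\qquad c_T^2\ge\frac Z2 ,\qquad \alpha\equiv\frac Z{\sqrt d}\; .
\label{main}
\end{equation}

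The first two results need no hypothesis on the dynamics, not even ergodicity.
They do not settle the case in which the time is infinite and $\varepsilon$ is
exactly zero. The third applies whenever modes exist, and their existence is
not proved here.

The next two sections provide the tools. Equation (\ref{main}) is compared
with published data in Section \ref{Sec6}, and earlier theoretical work is
discussed in Section \ref{Sec7}.

\section{Tangent-space dynamics and the vanishing exponents}
\label{Sec2}

The balls move in a periodic rectangular box of volume $V$, whose sides exceed
one diameter, and $\rho=N/V$. The diameter, the mass and $k_BT$ are unity.
Angular brackets denote the microcanonical average: the positions $\bq_i$ are
uniform over all non-overlapping configurations, and the velocities are,
independently, uniform on the set $\sum\bv_i=0$, $\sum|\bv_i|^2=dN$. This
ensemble is stationary. Almost every trajectory has only binary, non-grazing
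collisions, and finitely many of them in a finite time.

Let $W_N$ be the configuration integral of $N$ balls in the box, and put
\begin{equation}
z=\max_{1\le p\le N}\left[\frac{N!\,W_{N-p}}{(N-p)!\,W_N}\right]^{1/p}.
\label{z}
\end{equation}
The letter $C$ stands for constants which depend only on $d$ and on upper
bounds for $z$ and $1/\rho$, and $C_d$ for constants which depend only on $d$.
The number $z$ plays the role of the activity. Indeed, fix any $z_0>0$ and let
$N$ be the most probable particle number in the grand ensemble of activity
$z_0$. Then $N$ maximizes $z_0^NW_N/N!$, so $z\le z_0$ for every box. Comparison
with $N+1$ gives $N+1\ge z_0(V-C_dN)$, so $1/\rho$ stays bounded as
$V\to\infty$. Since $z_0$ is arbitrary, dense systems are included.

A tangent vector is written $(\xi,\dot\xi)$, with $\xi_i=\delta\bq_i$ and
$\dot\xi_i=\delta\bv_i$. Complex vectors are allowed, with
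$(\eta,\xi)=\sum_i\bar\eta_i\cdot\xi_i$. During free flight $\ddot\xi=0$. For a
collision of $i$ and $i'$ let $\bn=\bq_i-\bq_{i'}$ be the contact vector,
$\bg=\bv_i-\bv_{i'}$ the incoming relative velocity, and $J=|\bn\cdot\bg|$ the
momentum transfer. The linearized collision map \cite{DPH96} reads
\begin{equation}
\xi^+=R\xi^-,\qquad \dot\xi^+=R(\dot\xi^-+\Theta\xi^-) .
\label{coll}
\end{equation}
Here $R$ is the orthogonal map which exchanges the components of $\xi_i$ and
$\xi_{i'}$ along $\bn$, and
\begin{equation}
(\eta,\Theta\xi)=J\;\overline{\delta\bn[\eta]}\cdot\delta\bn[\xi],\qquad
\delta\bn[\xi]=\xi_i-\xi_{i'}
-\frac{\bn\cdot(\xi_i-\xi_{i'})}{\bn\cdot\bg}\,\bg .
\label{theta}
\end{equation}

We call a field $\eta(t)$ {\em admissible} if it is Lipschitz between
collisions and obeys $\eta^+=R\eta^-$. For such fields the second variation of
the action,
\begin{equation}
Q_{s,t}(\eta,\xi)=\int_s^t(\dot\eta,\dot\xi)\,dt'
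+\sum_{s<t_c<t}(\eta^-,\Theta\xi^-),
\end{equation}
is a non-negative Hermitian form. The sum runs over the collision times. If
$\xi$ solves the tangent equations, Eq.~(\ref{coll}) gives
\begin{equation}
Q_{s,t}(\eta,\xi)=(\eta,\dot\xi)\big|_s^t .
\label{green}
\end{equation}
Thus a solution minimizes $Q$ for given end values, and $(\xi,\dot\xi)$ never
decreases.

The solutions which vanish at time $-T$ satisfy $\dot\xi(0)=B_T\xi(0)$, where
$(x,B_Tx)$ is the minimum of $Q_{-T,0}$ for the end values $0$ and $x$. As
$T\to\infty$, $B_T$ decreases to a real symmetric matrix $B\ge0$, the curvature
operator of billiard theory \cite{SC87,Ch00}. By construction,
\begin{equation}
(\eta(0),B\eta(0))\le Q_{-T,0}(\eta,\eta)
\quad\mbox{for admissible $\eta$ with }\eta(-T)=0 .
\label{var}
\end{equation}
The subspace $\dot\xi=B\xi$ is covariant. It carries the non-negative half of
the Lyapunov spectrum, which may be computed from $|\xi|$ alone
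\cite{SC87,Ch00}. We call it the unstable subspace, and denote the evolution on
it by $\xi(t)=U(s,t)\xi(s)$. On this subspace $|\xi|^2$ is non-decreasing and
convex in time, so that for $s<t$
\begin{equation}
|\xi(t)|^2\ge|\xi(s)|^2\ge|\xi(t)|^2-2(t-s)\,(\xi(t),B(t)\xi(t)).
\label{convex}
\end{equation}

Translations in space and time give the solutions
\begin{equation}
\xi_i=\ba+\tau\bv_i/\sqrt d,\qquad \zeta\equiv(\ba,\tau)\in{\mathbb C}^{d+1},
\label{zero}
\end{equation}
for which $\dot\xi=0$, $\delta\bn=0$ and $|\xi|^2=N|\zeta|^2$. They form a space
$\mathcal N$. Inserting $(1+t/T)\xi$ into Eq.~(\ref{var}) and letting
$T\to\infty$ shows that $B$ vanishes on $\mathcal N$. Hence $\mathcal N^\perp$
is covariant too. Its dimension is $M=dN-d-1$. On $\mathcal N^\perp$ we denote
the eigenvalues of $B$, which are the local expansion rates, by
$\beta_1\le\dots\le\beta_M$, and the Lyapunov exponents by
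$\mu_1\le\dots\le\mu_M$. In the usual ordering $\mu_j=\lambda_{dN-d-j}$.

\section{Plane waves adapted to the collisions}
\label{Sec3}

It is natural to modulate the zero modes (\ref{zero}) with
$e^{\ii\bk\cdot\bq_i}$. The result is not admissible, because collision partners
have different phases. We therefore construct a wave which takes the same value
on both partners of every collision.

\subsection{Collision clusters}

For a time interval $I$, link two particles if they collide during $I$, and call
the connected components the clusters of $I$. Let $D_i(t)$ be the diameter of
the set swept out during $[t-h,t+h]$ by the particle centers of that cluster of
this interval which contains $i$. For a collision, $D_c$ denotes the common
value of $D_i(t_c)$ for the two partners.

{\bf Lemma 1.} {\em There is an $h\in(0,1]$, depending only on $d$ and on the
bound for $z$, such that}
\begin{equation}
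\langle D_i(0)^4\rangle\le C,\qquad
\frac1N\Bigl\langle\sum_{0<t_c<1}J\,(1+D_c)\Bigr\rangle\le C .
\label{cluster}
\end{equation}

{\em Proof.} Let $S$ be a cluster of $[-h,h]$ with $p$ particles. Let $\ell_i$
be their path lengths during this interval, and $y$ their root-mean-square speed
at time 0. The energy of $S$ is conserved, so
\begin{equation}
\sum_{i\in S}\ell_i\le2hpy,\qquad D_i(0)\le 2p(1+y).
\label{paths}
\end{equation}
Define the {\em gap} of a pair as its distance at time 0, minus one. We first
show that there is a tree on $S$ with total gap at most $C_d\sum\ell_i$.

Start from a rooted spanning tree of the collision graph, and choose one
collision for each edge. Suppose that $i$ has $m$ children, whose path lengths
add up to $\ell'$. A child with path length at most 1 lies, at time 0, within
distance 2 of the path of $i$. The hard cores allow at most $C_d(1+\ell_i)$ such
children, and there are at most $\ell'$ others. Thus
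$m\le C_d(1+\ell_i)+\ell'$.

If $\ell_i\le1$ we keep the $m$ edges. Their gaps add up to at most
$m\ell_i+\ell'$. If $\ell_i>1$ we replace them by a chain which starts at $i$
and visits the children in the order of their collisions with $i$. The gap of
two consecutive children is at most 1, plus their two path lengths, plus the
distance covered by $i$ between the two collisions. The gaps of the chain
therefore add up to at most $m+2\ell_i+2\ell'$. In both cases the sum is at most
$C_d(\ell_i+\ell')$, and summation over $i$ gives the claim.

Now fix $S$ with $p\ge2$, a tree on $S$, and the velocities, and put
$G=C_dhpy$. We integrate over the edge vectors in polar coordinates, and bound
the product of the radii by a power of their mean. The positions of $S$ with
total gap at most $G$ then have a volume of at most
\[
V\Bigl[C_d\Bigl(1+\frac G{p-1}\Bigr)^{d-1}\Bigr]^{p-1}\frac{G^{p-1}}{(p-1)!}
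\le V\bigl[C_d\,h\,(1+y)^d\bigr]^{p-1}.
\]
The probability density of these positions is at most $W_{N-p}/W_N$.

To average over $y$, multiply all velocities by $\chi/\sqrt{dN}$, where
$\chi^2$ is an independent chi-square variable with $d(N-1)$ degrees of freedom.
The result is a centered Gaussian vector with covariance at most the identity.
Hence $\langle y^r\rangle\le[2(d+r/p)]^{r/2}$ for even $r$, and
$\langle(1+y)^{dp+4}\rangle\le C_d^p$.

There are $\binom{N-1}{p-1}$ sets $S$ containing $i$, and $p^{p-2}$ trees on
each. By Eqs.~(\ref{z}) and (\ref{paths}), clusters of size $p$ contribute to
$\langle D_i^4\rangle$ at most
\[
\binom{N-1}{p-1}p^{p+2}\,\frac{W_{N-p}}{W_N}\,V\,C_d^p\,h^{p-1}
\le C_d\,\frac z\rho\,(C_d\,zh)^{p-1}.
\]
This is summable for small $h$, and $p=1$ contributes at most $C_d$.

The mean number of collisions per unit time in a given set of states is obtained
by restricting the equilibrium density to the contact surface, with weight $J$.
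The colliding pair has gap zero, so we may add its edge to the tree and remove
another edge of the resulting cycle. The same integration then applies to the
remaining $p-2$ edges, with an additional factor $J^2\le2py^2$. There are
$\binom N2\binom{N-2}{p-2}$ choices of the pair and of $S$. Clusters of size $p$
thus contribute at most $C_d(z^2/\rho)(C_dzh)^{p-2}$ to the second average in
Eq.~(\ref{cluster}). \hfill$\Box$

\subsection{Construction of the waves}

We fix $h$ as in Lemma 1. Let $\bk$ belong to the reciprocal lattice of the box,
and write $\bk=k\kh$ with $|\kh|=1$. Let $f_i(s)$ be the mean of
$e^{\ii\bk\cdot\bq_{i'}(s)}$ over that cluster of $[s-h/2,s+h/2]$ which
contains $i$, and put
\begin{equation}
\phi_i(t)=\phi_i^{\bk}(t)=\frac1h\int_{t-h/2}^{t+h/2}f_i(s)\,ds .
\label{phi}
\end{equation}
If $i$ and $i'$ collide at time $t$, then $f_i(s)=f_{i'}(s)$ over the whole
range of integration, and $\phi_i(t)=\phi_{i'}(t)$. Multiplication by $\phi$ or
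$\bar\phi$ therefore preserves admissibility. All clusters which enter
Eq.~(\ref{phi}) lie in one cluster of $[t-h,t+h]$, so
\begin{equation}
|\phi_i|\le1,\qquad |\phi_i-e^{\ii\bk\cdot\bq_i}|\le kD_i,\qquad
|\dot\phi_i|\le kD_i/h .
\label{phib}
\end{equation}
The modulated zero modes
\begin{equation}
(\Phi\zeta)_i=\phi_i\,(\ba+\tau\bv_i/\sqrt d)
\end{equation}
are admissible and have $\delta\bn=0$ at every collision. No collision
contributes to their action, however close to grazing it may be.

For any set of wave vectors with $k\le1$ we also have
\begin{equation}
\sum_i\Bigl|\sum_{\bk}u_{\bk}\phi_i^{\bk}\Bigr|^2\le C_dV\sum_{\bk}|u_{\bk}|^2 .
\label{bessel}
\end{equation}
To see this, put $F(\bq)=\sum u_{\bk}e^{\ii\bk\cdot\bq}$. By Sobolev's
inequality, $|F(\bq_i)|^2$ is at most $C_d$ times the integral over ball $i$ of
the squared derivatives of $F$ of orders $0$ to $d$. The balls are disjoint, so
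Parseval's identity gives $\sum_i|F(\bq_i)|^2\le C_dV\sum|u_{\bk}|^2$ at all
times. Averaging over clusters and over $s$ preserves this bound.

\subsection{Coupling of space and time translations}

In a cubic box the virial theorem for the pressure tensor reads
\begin{equation}
\frac1N\Bigl\langle\sum_i\bv_i\otimes\bv_i
+\sum_{0<t_c<1}J\,\bn\otimes\bn\Bigr\rangle=Z\,{\bf 1}.
\label{virial}
\end{equation}
We write $[\eta,\xi]=\langle(\eta,\xi)\rangle/N$ and $\|\xi\|^2=[\xi,\xi]$, and
define a Hermitian matrix $A$ on ${\mathbb C}^{d+1}$ by
\begin{equation}
A(\ba,\tau)=\alpha\,(\tau\kh,\ \kh\cdot\ba),\qquad \alpha=Z/\sqrt d .
\end{equation}

{\bf Lemma 2.} {\em In a cubic box, for unit vectors $\zeta,\tilde\zeta$ and
uniformly in $N$, we have $\|\dot\Phi\zeta\|=O(k)$ and}
\begin{equation}
[\Phi\tilde\zeta,\Phi\zeta]=\tilde\zeta^*\zeta+O(k),\qquad
[\Phi\tilde\zeta,\dot\Phi\zeta]=\ii k\,\tilde\zeta^*A\zeta+O(k^2).
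\label{coupling}
\end{equation}

{\em Proof.} The first two statements follow from Eqs.~(\ref{cluster}) and
(\ref{phib}). Reversal of all velocities leaves $\phi_i(0)$ unchanged and
changes the sign of $\dot\phi_i(0)$. Hence the terms of
$[\Phi\tilde\zeta,\dot\Phi\zeta]$ of degree zero and two in $\bv_i$ vanish. It
remains to show that
\begin{equation}
\frac1N\Bigl\langle\sum_i\bar\phi_i\dot\phi_i\bv_i\Bigr\rangle
=\ii Z\bk+O(k^2).
\label{sumrule}
\end{equation}
The sum $\sum_ie^{-\ii\bk\cdot\bq_i}\phi_i\bv_i$ has a constant average. Between
collisions its time derivative is
$\sum_ie^{-\ii\bk\cdot\bq_i}(\dot\phi_i-\ii\bk\cdot\bv_i\,\phi_i)\bv_i$. At a
collision it jumps by
\[
e^{-\ii\bk\cdot\bq_i}\phi_i\,(1-e^{\ii\bk\cdot\bn})\,J\bn
=-\ii J(\bk\cdot\bn)\bn+O\bigl(k^2J(1+D_c)\bigr).
\]
Setting the mean change per unit time to zero, and using Eqs.~(\ref{cluster}),
(\ref{phib}) and (\ref{virial}), we obtain Eq.~(\ref{sumrule}). \hfill$\Box$

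\section{The small exponents near the thermodynamic limit}
\label{Sec4}

Let $\kappa_1\le\kappa_2\le\dots$ be the lengths of the non-zero reciprocal
lattice vectors, repeated according to multiplicity. For a cube,
$\kappa_1=2\pi/L$ and $\kappa_j\le C(j/N)^{1/d}$. For every box,
\begin{equation}
\kappa_{pj}\le3p\,\kappa_j,\qquad p=1,2,\dots
\label{doubling}
\end{equation}
Indeed, some multiple of the shortest lattice vector has a length in
$(2\kappa_j,3\kappa_j]$, and translation by its multiples produces disjoint
copies of the ball of radius $\kappa_j$.

\subsection{Local and finite-time exponents}
\label{Sec41}

The finite-time exponent $\mu_j^{(t)}$ is $1/t$ times the logarithm of the
$j$-th smallest singular value of $U(-t,0)$ on $\mathcal N^\perp$.

{\bf Theorem 1.} {\em For $1\le j\le M$,
\begin{equation}
\langle\min(\beta_j,1)^2\rangle\le C\kappa_j^2 .
\label{thm1}
\end{equation}
For any $\gamma\in(0,1]$, with probability at least $1-C\kappa_j^2/\gamma^2$,}
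\begin{equation}
0\le\mu_j^{(t)}\le2\gamma\qquad\mbox{\em for all }\ 0<t\le1/(4\gamma).
\label{ftle}
\end{equation}

Choosing $\gamma$ as a large multiple of $\kappa_j$ gives the first result
stated in the Introduction. In particular, some perturbations in the unstable
subspace, orthogonal to all zero modes, need a time at least of order $L$ to
double their length.

{\em Proof.} Take the $m=pj$ shortest non-zero wave vectors, with $p$ fixed
below, and put $K=\kappa_m\le3p\kappa_j$. If $K>1$, Eq.~(\ref{thm1}) is trivial,
so let $K\le1$. Choose a real unit vector $\be$ and define
$x_{\bk}=\{\phi_i^{\bk}(0)\be\}$. With the trial field
$\eta_i=(1+Kt)\phi_i^{\bk}(t)\be$, Eqs.~(\ref{var}) and (\ref{phib}) give
\begin{equation}
\frac{(x_{\bk},Bx_{\bk})}N\le
2K+\frac{2K^2}{h^2N}\int_{-1/K}^0\sum_iD_i(t)^2\,dt\equiv H .
\label{H}
\end{equation}
By stationarity, Lemma 1 and Minkowski's inequality,
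$\langle H^2\rangle\le CK^2$.

Consider the non-negative matrix $F=\sum_{\bk}x_{\bk}x_{\bk}^*$. By
Eq.~(\ref{bessel}) its norm is at most $C_dN/\rho$. Since
$|\phi_i|^2\ge\frac12-K^2D_i^2$, Markov's inequality shows that
${\rm tr}\,F\ge mN/4$ outside an event of probability at most $CK^2$.

Let $\Pi$ be the projector onto $\mathcal N$ and the eigenvectors belonging to
$\beta_1,\dots,\beta_{j-1}$. It has rank $j+d$, and $B\ge\beta_j(1-\Pi)$.
Outside the exceptional event, therefore,
\[
mNH\ge{\rm tr}(BF)\ge\beta_j\Bigl[\frac{mN}4-(j+d)\frac{C_dN}\rho\Bigr].
\]
For $p\ge8C_d(d+1)/\rho$ the bracket is at least $mN/8$, and $\beta_j\le8H$.
This proves Eq.~(\ref{thm1}).

By Chebyshev's inequality, $\beta_j\le\gamma$ with the stated probability. On
this event Eq.~(\ref{convex}) shows that $U(-t,0)$ has at least $j$ singular
values between 1 and $(1-2t\gamma)^{-1/2}$. Equation (\ref{ftle}) follows from
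$-\frac12\ln(1-y)\le y$ for $0\le y\le\frac12$. \hfill$\Box$

\subsection{Infinite time at finite accuracy}
\label{Sec42}

Choose orthonormal bases of $\mathcal N^\perp$ which depend measurably on the
phase point. For integer $t$ let $G_t$ be the inverse transpose of the real
$M\times M$ matrix $U(t-1,t)$. By Eq.~(\ref{convex}) it is a contraction. The
product $G_t\cdots G_1$ has the exponents $-\mu_1\ge\dots\ge-\mu_M$, so the
small exponents of the fluid are its leading ones.

We model a computation of finite accuracy by the replacement
\begin{equation}
G_t\to G_t+\varepsilon\Delta_t .
\label{noise}
\end{equation}
The $\Delta_t$ are independent of each other and of the trajectory, and are
uniformly distributed over the real matrices of operator norm at most one. The
exponents of the perturbed product are denoted by $-\mu_j(\varepsilon)$.

This regularization recovers the true spectrum. For any ergodic stationary
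sequence of matrices whose norms have an integrable $\ln^+$, each exponent of
the product perturbed as in Eq.~(\ref{noise}) converges to the unperturbed one
as $\varepsilon\to0$ (Ref.~\cite{FGQ}, Theorem 1, which extends
Ref.~\cite{LY}). Thus $\mu_j(\varepsilon)\to\mu_j$ at fixed $N$, on every
ergodic component.

{\bf Theorem 2.} {\em For $0<\varepsilon\le1/8$ and $1\le j\le M/2$,}
\begin{equation}
-\varepsilon\le\langle\mu_j(\varepsilon)\rangle\le
C\,(\kappa_j+\varepsilon)\,\ln\frac M{j\varepsilon}\; .
\label{thm2}
\end{equation}

For a cube this has two consequences. First, for fixed $j$,
$\langle\mu_j(\varepsilon)\rangle\to0$ in the thermodynamic limit whenever
$\varepsilon\ln N\to0$ and $\ln(1/\varepsilon)=o(L)$. Second, let $x=j/N$ be
small and $\varepsilon=x^r$ with any $r\ge1/d$. Then
\begin{equation}
\langle\mu_j(\varepsilon)\rangle\le Cr\,x^{1/d}\ln(1/x),
\end{equation}
uniformly in $N$. For $d=2$ the power is $1/2$, to be compared with the value
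$0.52\pm0.01$ fitted in Ref.~\cite{FHPH}. The noise alone would not have this
effect: matrices of norm at most $e^{-c}$ keep their gap for all small
$\varepsilon$, in any dimension.

The proof uses the following estimate, in which ${\rm E}$ is the average over
the noise.

{\bf Lemma 3.} {\em Let $X$ be the upper left $m\times m$ corner of one matrix
$\Delta$. For every fixed real $m\times m$ matrix $Y$,}
\begin{equation}
{\rm E}\ln|\det(Y+\varepsilon X)|\ge
m\ln\varepsilon-\frac m2\Bigl(\ln\frac Mm+7\Bigr).
\label{det}
\end{equation}

{\em Proof.} Given the other rows, a row of $\Delta$ is uniform on a convex set
which is symmetric about the origin. A linear function of this row is therefore
either zero or has a symmetric log-concave density, and adding a constant
increases its modulus stochastically. The determinant is affine in each row.
Replacing the rows of $Y$ by zero, one at a time, can thus only lower the
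left-hand side, and it suffices to treat $Y=0$.

The squared singular values $x_i\in[0,1]$ of $\Delta$ have a density
proportional to $\prod_ix_i^{-1/2}\prod_{i<i'}|x_i-x_{i'}|$. Differentiating
Selberg's integral \cite{FW} with respect to the power of the $x_i$ gives
\[
{\rm E}\ln(\det\Delta)^2=\sum_{i=1}^M
\Bigl[\psi\Bigl(\frac i2\Bigr)-\psi\Bigl(\frac{M+i+1}2\Bigr)\Bigr]
\ge-\ln\binom{2M+1}M-2M .
\]
Here $\psi$ is the digamma function, and $\ln x-1/x\le\psi(x)\le\ln x$ was used.
The right-hand side is at least $-4M$.

Now $|\det\Delta|$ is the product of the distances of each row from the span of
the preceding ones. The rows are exchangeable, so the mean logarithms of these
distances decrease with the row number. The volume $v_m$ spanned by the first
$m$ rows therefore satisfies ${\rm E}\ln v_m^2\ge-4m$. The span of these rows is
uniformly distributed, and $|\det X|/v_m$ depends only on this span. The ratio
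has the same distribution as for Gaussian rows, whence
\[
{\rm E}\ln\frac{(\det X)^2}{v_m^2}=\sum_{i=1}^m
\Bigl[\psi\Bigl(\frac i2\Bigr)-\psi\Bigl(\frac{M-m+i}2\Bigr)\Bigr]
\ge-\ln\binom Mm-2m .
\]
With $\binom Mm\le(eM/m)^m$ the two estimates give Eq.~(\ref{det}).
\hfill$\Box$

{\em Proof of Theorem 2.} The lower bound holds because the perturbed matrices
have norm at most $1+\varepsilon$.

For the upper bound put $m=2j$. Divide the time axis into blocks of length
$\ell_0$, the largest power of two not exceeding
$\max\{1,[8(\kappa_m+\varepsilon)]^{-1}\}$. A block of length $\ell\ge2$ which
ends at time $t$ is halved if $4\ell\beta_m(t)>1$, and this is repeated as long
as possible. By Theorem 1, a given block of length $\ell$ is halved with
probability at most $C\kappa_m^2\ell^2$. Each halving adds one block. The mean
number of final blocks per unit time is therefore at most
\begin{equation}
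\frac1{\ell_0}+\sum_{\ell=2,4,\dots,\ell_0}C\kappa_m^2\,\ell
\le C(\kappa_m+\varepsilon).
\label{blocks}
\end{equation}
The blocks depend on the trajectory, but not on the noise.

Consider a final block of length $\ell$. Write its perturbed product as
$S(G+\varepsilon\Delta)$, where the second factor is the first step of the block
and $S$ contains the other $\ell-1$ steps. If $\ell=1$, $S$ is the identity.
Otherwise $2\ell\beta_m\le1/2$ at the end of the block, and
Eq.~(\ref{convex}) shows that without noise $S$ has $m$ singular values of at
least $2^{-1/2}$. Since all $G_t$ are contractions, the noise changes $S$ by at
most $(1+\varepsilon)^\ell-1\le e^{1/8}-1<0.14$ in norm. In every case, $S$ has
$m$ singular values of at least $1/2$.

Let the columns of $O_1$ be the corresponding right singular vectors. We follow
an $m$-dimensional subspace from time 0, and let the columns of $O_2$ be an
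orthonormal basis of it at the start of the block. Across the block its volume
element is multiplied by at least
\[
2^{-m}\,\bigl|\det\bigl(O_1^TGO_2+\varepsilon\,O_1^T\Delta O_2\bigr)\bigr| .
\]
The matrix $\Delta$ is independent of $O_1$, $O_2$ and $G$, and its distribution
is invariant under orthogonal transformations from either side. So
$O_1^T\Delta O_2$ is distributed like $X$. By Lemma 3, the mean logarithm of the
volume factor is at least $-Cm\ln(M/m\varepsilon)$.

The growth rate of the volume element cannot exceed the sum of the $m$ leading
exponents. Summing over the blocks, and using Eq.~(\ref{blocks}) and the
subadditive ergodic theorem, we find
\[
\sum_{i=1}^{2j}\langle\mu_i(\varepsilon)\rangle\le
Cj\,(\kappa_{2j}+\varepsilon)\ln\frac M{j\varepsilon}\; .
\]
The left-hand side is at least $j\langle\mu_j(\varepsilon)\rangle-j\varepsilon$.
Equation (\ref{doubling}) completes the proof. \hfill$\Box$

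\section{Lyapunov modes}
\label{Sec5}

\subsection{Definition and bounds}

We return to the dynamics without noise. Consider a sequence of cubic systems
for which $z$ and $1/\rho$ are bounded and $Z$ converges, together with wave
vectors $\bk\to0$ of fixed direction $\kh$. From now on $Z$ and $\alpha$ denote
the limiting values, and $\theta=kt$ is a scaled time.

A {\em mode} with polarization $\zeta=(\ba,\tau)\ne0$ and rate $s=c-\ii w$ is a
choice of a solution $\xi$ in the unstable subspace, for almost every phase
point of each system, such that
\begin{equation}
\sup_{0\le\theta\le2}\ \frac1N\Bigl\langle\sum_i\bigl|\xi_i-
e^{s\theta}e^{\ii\bk\cdot\bq_i}(\ba+\tau\bv_i/\sqrt d)\bigr|^2\Bigr\rangle\to0 .
\label{mode}
\end{equation}
Its growth rate is $ck$ and its phase velocity is $w$. It is {\em transverse} if
$\tau=0$ and $\ba$ is a real vector perpendicular to $\kh$, and {\em
longitudinal} if $\ba$ is a multiple of $\kh$.

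Equation (\ref{mode}) is the form of the position perturbations found in
simulations \cite{FHPH,EFPZ,TM05}. For modes in the covariant vectors, which are
true solutions of the tangent equations, see Ref.~\cite{BP10}. Nothing is
assumed about the velocity perturbations or about the rate of convergence.

{\bf Theorem 3.} {\em (a) Every mode has $c\ge0$ and
\begin{equation}
w=\frac Z{\sqrt d}\;
\frac{2\,{\rm Re}(\bar\tau\,\kh\cdot\ba)}{|\ba|^2+|\tau|^2}\; .
\label{speed}
\end{equation}
Hence $|w|\le\alpha$, and transverse modes are standing waves.\\
(b) Suppose that two longitudinal modes with linearly independent polarizations
have the rates $c_L\pm\ii w$. Then
$w^2\ge\alpha^2-(\sqrt{c_L^2+\alpha^2}-\alpha)^2$. In particular, they must
propagate if $c_L<\sqrt3\,\alpha$.\\
(c) The rate $c_T$ of a transverse mode is at least $\sqrt{Z/2}$.}

The value $s=0$ is allowed in the definition. Part (c) therefore excludes a
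transverse branch which vanishes faster than linearly in $k$.

\subsection{Relations for the mode amplitudes}

Let $\xi$ be a mode, or a finite linear combination of modes with the same wave
vectors. Its amplitude $\zeta(\theta)$ is the corresponding combination of the
functions $e^{s\theta}\zeta$. By Eqs.~(\ref{cluster}) and (\ref{phib}),
$\|\xi-\Phi\zeta(\theta)\|\to0$ uniformly. Put
\[
u=\dot\xi/k=B\xi/k,\qquad \pi(\theta)=\frac{d\zeta}{d\theta}+\ii A\zeta .
\]
Since $(\xi,\dot\xi)$ is non-negative and non-decreasing, Eq.~(\ref{green})
gives
\[
Q_{0,1/k}(\xi,\xi)\le(\xi,\dot\xi)\big|_{t=1/k}\le\tfrac12k\,|\xi(2/k)|^2 .
\]
Hence $\int_0^1\|u\|^2d\theta$ stays bounded along the sequence.

For a constant vector $\tilde\zeta$, the product $(\Phi\tilde\zeta,\xi)$ is
continuous at collisions, because both fields are admissible. Therefore
\[
\frac d{d\theta}[\Phi\tilde\zeta,\xi]
=k^{-1}[\dot\Phi\tilde\zeta,\xi]+[\Phi\tilde\zeta,u].
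\]
By Lemma 2, $[\Phi\tilde\zeta,\xi]\to\tilde\zeta^*\zeta(\theta)$ and the first
term on the right tends to $-\ii\tilde\zeta^*A\zeta(\theta)$, both uniformly. The
last term is bounded in $L^2(0,1)$, so
\begin{equation}
[\Phi\tilde\zeta,u]\to\tilde\zeta^*\pi(\theta)
\qquad\mbox{weakly in }L^2(0,1).
\label{weak}
\end{equation}

Let $\tilde\xi$ be a second such solution, with $\tilde\zeta(\theta)$ and
$\tilde\pi(\theta)$ defined in the same way. It differs from
$\Phi\tilde\zeta(\theta)$ by a field of vanishing norm. Thus
$[\tilde\xi,u]=[\tilde\xi,B\xi]/k$ tends weakly to
$\tilde\zeta(\theta)^*\pi(\theta)$. As $B$ is symmetric and non-negative,
\begin{equation}
\tilde\zeta^*\pi=\tilde\pi^*\zeta,\qquad \zeta^*\pi\ge0
\qquad(0\le\theta\le1).
\label{herm}
\end{equation}
For a single mode, $\zeta^*\pi=c|\zeta|^2+\ii(\zeta^*A\zeta-w|\zeta|^2)$. This
must be real and non-negative, which proves part (a).

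Next let $\chi(\theta)\ge0$ be smooth, with compact support in $(0,1)$. Equation
(\ref{green}) with $\eta=\chi\xi$ gives
\[
\int\chi\|u\|^2d\theta
+\frac1{Nk}\Bigl\langle\sum_{t_c}\chi J\,|\delta\bn[\xi]|^2\Bigr\rangle
=-\int\chi'\,[\xi,u]\,d\theta
\to\int\chi\,\frac{d(\zeta^*\pi)}{d\theta}\,d\theta .
\]
We subtract the wave $\Phi\pi$ from $u$ and define
\begin{equation}
\mathcal R_\chi=\int\chi\|u-\Phi\pi\|^2d\theta
+\frac1{Nk}\Bigl\langle\sum_{t_c}\chi J\,|\delta\bn[\xi]|^2\Bigr\rangle\ge0 .
\end{equation}
Expanding the square and using Eq.~(\ref{weak}), we obtain
\begin{equation}
\mathcal R_\chi\to
\int\chi\Bigl[\frac{d(\zeta^*\pi)}{d\theta}-|\pi|^2\Bigr]d\theta .
\label{rest}
\end{equation}
The bracket is continuous and $\chi$ is arbitrary, so the bracket is
non-negative on $[0,1]$.

\subsection{Longitudinal modes}

The longitudinal polarizations form a plane which is invariant under $A$. In the
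basis $(\kh,0)$, $({\bf 0},1)$ we have $A=\alpha\sigma_1$, where
$\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. Let $\Lambda$ be the matrix
which has the two given polarizations as eigenvectors and their rates as
eigenvalues. For every combination of the two modes, $d\zeta/d\theta=\Lambda\zeta$
and $\pi=b\zeta$, with $b=\Lambda+\ii A$. By Eq.~(\ref{herm}), $b$ is Hermitian.
Its trace is $2c_L$, so
\[
b=c_L+b_1\sigma_1+b_2\sigma_2+b_3\sigma_3
\]
with real coefficients. Put $r=(b_2^2+b_3^2)^{1/2}$. The identity
$(\Lambda-c_L)^2=-w^2$ becomes $(b_1-\ii\alpha)^2+r^2=-w^2$, which means
\begin{equation}
b_1=0,\qquad w^2=\alpha^2-r^2 .
\label{wr}
\end{equation}
At $\theta=0$, the bracket in Eq.~(\ref{rest}) is the quadratic form of the
matrix
\begin{align*}
\Lambda^*b+b\Lambda-b^2&=b^2+\ii(Ab-bA)\\
&=c_L^2+r^2+2(c_Lb_2+\alpha b_3)\sigma_2+2(c_Lb_3-\alpha b_2)\sigma_3 .
\end{align*}
Its smaller eigenvalue, $c_L^2+r^2-2r\sqrt{c_L^2+\alpha^2}$, cannot be negative.
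As a polynomial in $r$ it has the roots $\sqrt{c_L^2+\alpha^2}\pm\alpha$. Since
$r\le\alpha$ by Eq.~(\ref{wr}), we conclude that
$r\le\sqrt{c_L^2+\alpha^2}-\alpha$. This proves part (b).

\subsection{Transverse modes}

Here we use the rotational invariance of a single collision. Let
$\zeta(\theta)=e^{c_T\theta}(\be,0)$ with $|\be|=1$, so that $\pi=c_T\zeta$.
Define the antisymmetric matrix $\Omega=\be\otimes\kh-\kh\otimes\be$. For an
admissible field $\eta$, a collision reverses the normal components of $\bg$ and
of $\eta_i-\eta_{i'}$. It follows that $\sum_i\Omega\bv_i\cdot\eta_i$ jumps by
$J\,\Omega\bn\cdot\delta\bn[\eta]$. If $\eta$ has compact support in time, then
\[
\int\sum_i\Omega\bv_i\cdot\dot\eta_i\,dt
+\sum_{t_c}J\,\Omega\bn\cdot\delta\bn[\eta]=0 .
\]
We insert $\eta_i=\chi\bar\phi_i\xi_i$, divide by $N$ and average:
\begin{align}
&\int\chi'\,[\phi\,\Omega\bv,\xi]\,d\theta
+\int\chi\,k^{-1}[\dot\phi\,\Omega\bv,\xi]\,d\theta\nonumber\\
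&\qquad=-\int\chi\,[\phi\,\Omega\bv,u]\,d\theta
-\frac1N\Bigl\langle\sum_{t_c}\chi\bar\phi\,J\,
\Omega\bn\cdot\delta\bn[\xi]\Bigr\rangle .
\label{rot}
\end{align}
Since $\be\cdot\Omega\bv_i=\kh\cdot\bv_i$ and the total momentum vanishes,
$[\phi\,\Omega\bv,\Phi\zeta]\to0$. So the first integral tends to zero, and on
the right-hand side we may replace $u$ by $u-\Phi\pi$. By Eq.~(\ref{sumrule})
the second integral tends to $-\ii Z\int\chi e^{c_T\theta}d\theta$.

After this replacement, the Cauchy--Schwarz inequality bounds the squared
modulus of the right-hand side by $\mathcal R_\chi$ times
\[
\int\chi\,\|\Omega\bv\|^2d\theta
+\frac kN\Bigl\langle\sum_{t_c}\chi J\,|\Omega\bn|^2\Bigr\rangle
\to2Z\int\chi\,d\theta ,
\]
where Eq.~(\ref{virial}) and ${\rm tr}\,\Omega^T\Omega=2$ were used. With
Eq.~(\ref{rest}) we arrive at
\[
Z^2\Bigl(\int\chi e^{c_T\theta}d\theta\Bigr)^2\le
2Zc_T^2\int\chi\,d\theta\int\chi e^{2c_T\theta}d\theta .
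\]
Concentrating $\chi$ at one point gives $c_T^2\ge Z/2$. This completes the proof
of Theorem 3. \hfill$\Box$

\section{Comparison with published data}
\label{Sec6}

For disks at $\rho=0.7$, Ref.~\cite{FHPH} reports $c_T=2.48(3)$ and
$c_L=3.13(7)$. Henderson's approximate equation of state \cite{Hen},
$Z=(1+y^2/8)/(1-y)^2$ with $y=\pi\rho/4$, gives $Z\simeq5.12$. The adiabatic
sound speed follows from
\begin{equation}
c_s^2=Z+\rho\,dZ/d\rho+2Z^2/d
\label{sound}
\end{equation}
and is $c_s\simeq6.65$. Equation (\ref{main}) requires $c_T\ge1.60$, which is
satisfied, and
\begin{equation}
3.43\le|w|\le3.62,\qquad\mbox{that is,}\qquad 0.51<|w|/c_s<0.55 .
\end{equation}
The ratio of one third quoted in Ref.~\cite{FHPH} would require $c_L>5.3$. It
therefore cannot be the long-wavelength limit at this density.

For dilute disks $\alpha=0.707$, exactly half the sound speed. The lowest
kinetic approximation of de Wijn and van Beijeren \cite{dWvB} gives $c_T=1$,
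$c_L=0.978$ and $|w|=0.676$, in agreement with all our bounds.

Parts (a) and (b) of Theorem 3 use the cubic shape only through
Eq.~(\ref{virial}). They remain valid in a narrow periodic channel, with $\bk$
along its axis and $Z$ formed from the axial pressure. If disks in such a
channel obey the hard-rod equation of state, then $Z+\rho\,dZ/d\rho=Z^2$, and
Eq.~(\ref{sound}) gives $\alpha=c_s/2$ at every density. For 100 disks in a
channel with hard end walls, Taniguchi and Morriss \cite{TM05} measured a period
of about 16300 collisions for the modes, and of 8290 for the momentum
autocorrelation function. If the latter is the period of the sound wave of equal
wavelength, then $|w|/c_s\simeq0.51$ in this finite system. This suggests that
their factor of two reflects a near equality in the bound $|w|\le\alpha$.

\section{Outlook}
\label{Sec7}

The view of the modes as slowly modulated zero modes is not new. Eckmann and Gat
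\cite{EG} obtained modes from translation invariance in a model of independent
random matrices. McNamara and Mareschal \cite{MM} derived hydrodynamic equations
for them from a generalized Enskog theory. De Wijn and van Beijeren \cite{dWvB}
identified them as Goldstone modes. Their work is the closest to Section
\ref{Sec5}: assuming molecular chaos, they found a $3\times3$ secular equation
whose low-density form contains our matrix $A$ with $Z=1$. Their longitudinal
exponent differs from the simulations by 30\% at low density, and the
deviations grow with the density. Approximate equations for the mode amplitudes
and frequencies were also developed by Morriss and coworkers \cite{RM,CTM}.
Theorem 3 yields inequalities for the slopes, not values, but it neglects no
correlations and holds for dense fluids.

Rigorous work on the spectrum of many hard balls has dealt mainly with the sum
of the positive exponents \cite{Woj,Ch00} and with the formulation of the
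thermodynamic limit \cite{Si96}. Several of our tools are borrowed. The operator
$B$ is due to Sinai (see Refs.~\cite{SC87,Ch00}), and so is the decomposition of
the short-time dynamics into clusters \cite{Si74}. The trace argument in Theorem
1 follows Kr\"oger's bound for Neumann eigenvalues \cite{Kr}. The use of a noisy
step to join blocks of a matrix product comes from Refs.~\cite{LY,FGQ}, which
treat matrices of fixed size. What is added here is the wave (\ref{phi}), which
costs no action at collisions, the control of all estimates as $N\to\infty$, and
the exact relations of Section \ref{Sec5}.

Three questions remain open. The first is whether the limits $\varepsilon\to0$
and $N\to\infty$ may be exchanged. For general matrix products, rare and finely
tuned rotations can mix slow and fast directions \cite{Bochi}, and we have not
excluded this for hard balls. Theorem 2 shows that a gap of this origin would be
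destroyed by errors of size $e^{-o(L)}$. The second is a lower bound matching
Theorem 1. It is needed to prove the vertical slope of the spectrum, and we have
obtained one only for the transverse modes. The third is a proof that modes in
the sense of Eq.~(\ref{mode}) exist.

\end{document}
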